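\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Cset}{\mathsf C}
\newcommand{\bR}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\boldsymbol\kappa}
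\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of global persistence]
{A Short Proof of Global Persistence for Nearly Radial Concentrated Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 76B47; Secondary 35Q31, 35B35}
\keywords{2D Euler equation, concentrated vorticity, Riesz rearrangement
inequality, Kirchhoff--Routh function}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Cao and Wang on the Euler
equation in a bounded planar domain: a nearly radial concentrated vortex, or
an opposite-sign pair of such vortices, placed near a strict local minimum
point of the Kirchhoff--Routh function keeps its shape and location for all
time. The proof treats both configurations at once and gives the full
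quantitative estimates. We integrate one pointwise inequality against the
vorticity. By conservation of energy, this yields a quadratic inequality for a
continuous function of time, and the intermediate value theorem completes the
argument. No vortex center is followed in time. We also prove the required
case of the Yan--Yao stability inequality directly from the Riesz inequality,
and we lower the error term in the estimates from $\eps$ to $\eps^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Euler dynamics and the Kirchhoff--Routh function}

Throughout, $D\subset\bR^2$ is a smooth, bounded, simply connected domain. The
vorticity $\omega_t$ of an ideal fluid confined to $D$ solves
\begin{equation}\label{eq:euler}
  \partial_t\omega_t+\mathbf u_t\cdot\nabla\omega_t=0,
  \qquad
  \mathbf u_t=\nabla^\perp\int_DG(\cdot,\by)\omega_t(\by)\dd\by,
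\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and
\[
  G(\bx,\by)=\frac1{2\pi}\ln\frac1{|\bx-\by|}-h(\bx,\by)
\]
is the Dirichlet Green function. The function $h$ is symmetric and smooth on
$D\times D$, and the maximum principle gives
\begin{equation}\label{eq:signs}
  G\geq0,\qquad h\geq-\frac1{2\pi}\ln\diam D.
\end{equation}

Every $\omega_0\in L^\infty(D)$ generates a unique global bounded solution
\cite{Yudovich}. We use two standard facts about it; see
\cite[Chapter~2]{MPbook} and \cite[Section~3]{Burton}. The first is
\emph{transport}: $\omega_t=\omega_0\circ X_t^{-1}$, where the flow maps $X_t$
are area-preserving homeomorphisms of $D$ and $t\mapsto X_t(\bx)$ is
continuous. The second is \emph{conservation of energy}: the quantity
\[
  \Ecal(\omega_t):=\frac12\iint G(\bx,\by)\omega_t(\bx)\omega_t(\by)\dd\bx\dd\by
\]
does not depend on $t$.

Let $H(\bx):=\frac12h(\bx,\bx)$ be the \emph{Robin function}, and let
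$\Lambda_N(D)$ be the set of $N$-tuples of distinct points of $D$. Point
vortices with circulations $\bk=(\kappa_1,\dots,\kappa_N)$ conserve the
\emph{Kirchhoff--Routh function}
\[
  W^{(N)}_{\bk}(\bp):=\sum_i\kappa_i^2H(\bp_i)
  -\sum_{i<j}\kappa_i\kappa_jG(\bp_i,\bp_j),
  \qquad\bp\in\Lambda_N(D),
\]
so they are trapped near its strict local minimum points. Cao and Wang
\cite{CW} recently proved that nearly radial concentrated solutions of
\eqref{eq:euler} are trapped as well, for all time, if there is one vortex or
one opposite-sign pair. The purpose of this paper is to give a simpler proof
of their results.

\subsection{Main results}

Functions on $D$ are extended by zero, and supports are essential supports.
Let $f\in L^\infty(\bR^2)$ be nonnegative and compactly supported, with
symmetric decreasing rearrangement $f^*$. Following \cite{CW}, its
\emph{asymmetry} and its set of \emph{optimal centers} are
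\[
  \A(f):=\min_{\bb\in\bR^2}\|f(\cdot+\bb)-f^*\|_1,
  \qquad
  \Cset(f):=\{\bb:\|f(\cdot+\bb)-f^*\|_1=\A(f)\}.
\]
The minimum exists because the distance is continuous in $\bb$ and takes its
largest value $2\|f\|_1$ for all large $|\bb|$. We call $f\in L^\infty(D)$ a
\emph{$(\kappa,M,R)$-vortex of size $\eps$ at $\ba$} if
\[
  0\leq f\leq M\eps^{-2},\qquad\int_Df\dd\bx=\kappa,\qquad
  \supp f\subset B_{R\eps}(\ba).
\]

The following statements are \cite[Theorems~1.1 and~1.5]{CW}. Their
quantitative form is given in Section~\ref{sec:quant}.

\begin{theorem}[Global persistence: one vortex]\label{thm:one}
Suppose that $H$ has a strict local minimum at $\ba_*\in D$, and let
$\kappa,M,R>0$. Let $\omega_{\eps,t}$ solve \eqref{eq:euler}, where
$\omega_{\eps,0}$ is a $(\kappa,M,R)$-vortex of size $\eps$ at $\ba_\eps$. If
$\ba_\eps\to\ba_*$ and $\A(\omega_{\eps,0})\to0$ as $\eps\to0$, then
\[
  \sup_{t\in\bR}\A(\omega_{\eps,t})\to0,
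  \qquad
  \sup_{t\in\bR}\ \sup_{\bb\in\Cset(\omega_{\eps,t})}|\bb-\ba_*|\to0.
\]
\end{theorem}

\begin{theorem}[Global persistence: an opposite-sign pair]\label{thm:two}
Suppose that $\kappa_1>0>\kappa_2$ and that $W^{(2)}_{\bk}$ has a strict local
minimum at $(\ba_{*,1},\ba_{*,2})\in\Lambda_2(D)$. For $i=1,2$, fix
$M_i,R_i>0$ and let $\zeta_{i,\eps,0}$ be a $(|\kappa_i|,M_i,R_i)$-vortex of
size $\eps$ at $\ba_{\eps,i}$. Put
$\zeta_{i,\eps,t}:=\zeta_{i,\eps,0}\circ X_t^{-1}$, where $X_t$ is the Euler
flow with initial vorticity $\zeta_{1,\eps,0}-\zeta_{2,\eps,0}$. If
$\ba_{\eps,i}\to\ba_{*,i}$ and $\A(\zeta_{i,\eps,0})\to0$ for both $i$ as
$\eps\to0$, then
\[
  \sup_{t\in\bR}\A(\zeta_{i,\eps,t})\to0,
  \qquad
  \sup_{t\in\bR}\ \sup_{\bb_i\in\Cset(\zeta_{i,\eps,t})}|\bb_i-\ba_{*,i}|\to0
  \qquad(i=1,2).
\]
\end{theorem}

\begin{remark}
Besides the facts recalled above, the only theorem we quote is the Riesz
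rearrangement inequality \cite[Theorem~3.7]{LL}, in the following form. If $f$
is as above and $j\geq0$ is nonincreasing on $(0,\infty)$ and vanishes for
large arguments, then
\begin{equation}\label{eq:riesz}
  \iint j(|\bx-\by|)f(\bx)f(\by)\dd\bx\dd\by
  \leq\iint j(|\bx-\by|)f^*(\bx)f^*(\by)\dd\bx\dd\by.
\end{equation}
\end{remark}

\subsection{Relation to earlier work}

We compare our argument with three lines of work and indicate what is taken
from each.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{The proof of Cao and Wang.}
In \cite{CW}, the energy is expanded around an optimal center. This requires
the Yan--Yao inequality, a tail bound around that center, and core--tail
estimates for the regular energy and the cross interaction. Since optimal
centers need not be unique, the resulting conditional estimate is propagated
using the upper semicontinuity of $\Cset$ and a set-valued first-exit lemma,
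first for one vortex and then for two. It is explained in
\cite[Section~8.3]{CW} that the mass center is not an adequate substitute.

We keep their Lyapunov quantity, their use of the one-sided bounds
\eqref{eq:signs}, their absorption of errors by a factor $1/\ln L$, and their
elementary Lemma~\ref{lem:reverse}. The rest is replaced by the pointwise
inequality of Proposition~\ref{prop:pointwise}. Our position variable is the
average of a truncated Kirchhoff--Routh function, a real number that is
evidently continuous in time. Optimal centers appear only after the all-time
bound has been proved.

\item \emph{Energy methods for concentrated vortices.}
It is classical that conservation of energy keeps a vortex concentrated; see
\cite{MP83,MPagani,Turkington}. The logarithmic moment bound behind
Lemma~\ref{lem:spread} is of this kind, and a form of it involving the
rearrangement deficit appears in Meyer's proof of \cite[Theorem~1.2]{Meyer}.
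All-time results based on the energy include those of Burton \cite{Burton} for
steady flows and of Choi, Jeong, and Yao \cite{CJY} for odd--odd quadrupoles.

\item \emph{Stability of the Riesz inequality.}
Proposition~\ref{prop:YY} is the planar logarithmic case of a theorem of Yan
and Yao \cite[Theorem~1.1]{YY}. We follow them in comparing the kernel with a
truncated quadratic and in using the stability of the second moment, for which
see also Lemou \cite{Lemou}. They then distinguish two cases and move the
distant part of the density by a measure-preserving map. We avoid this
reduction by centering the density at the location estimator of Huber
\cite{Huber}, which makes the variance identity compatible with the
truncation.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:quant} states the quantitative theorem and describes the
proof. Sections~\ref{sec:deficit} and~\ref{sec:pointwise} contain the
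estimates that do not involve time, and Section~\ref{sec:global} proves the
theorems. Section~\ref{sec:further}, which is not needed for these proofs,
improves the error term.

\section{Quantitative estimate and proof strategy}\label{sec:quant}

\subsection{The deficit and the trapping well}

For nonnegative, compactly supported $f\in L^\infty(\bR^2)$, the
\emph{self-energy} and the \emph{deficit} are
\[
  \Pcal(f):=\frac1{4\pi}\iint\ln\frac1{|\bx-\by|}f(\bx)f(\by)\dd\bx\dd\by,
  \qquad
  \D(f):=\Pcal(f^*)-\Pcal(f).
\]

From now on, either $N=1$ and $\kappa_1>0$, or $N=2$ and
$\kappa_1>0>\kappa_2$. We write $W=W^{(N)}_{\bk}$; thus $W=\kappa_1^2H$ when
$N=1$. Let $\ba_*$ be a strict local minimum point of $W$, and put
\[
  w:=W-W(\ba_*),\qquad V:=\prod_{i=1}^NB_\rho(\ba_{*,i}),
\]
where $\rho>0$ is any radius for which
\begin{equation}\label{eq:well}
  \overline V\subset\Lambda_N(D),\qquad
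  w>0\ \text{ on }\overline V\setminus\{\ba_*\}.
\end{equation}
We fix $M,R>0$. For a pair, taking $M=\max M_i$ and $R=\max R_i$ loses no
generality. Unless stated otherwise, constants depend only on
$D,\ba_*,\rho,\bk,M,R$, and $C$ may change from line to line.

\subsection{Quantitative estimate}

The cases $N=1$ and $N=2$ of the next theorem are
\cite[Theorems~2.1 and~2.4]{CW}. We omit the index $\eps$ from the solution.

\begin{theorem}[Quantitative estimate]\label{thm:main}
There are constants $C,\eta_0>0$ with the following property. Let $\eps>0$ and
$\ba_\eps\in V$, and for $1\leq i\leq N$ let $\zeta_{i,0}$ be a
$(|\kappa_i|,M,R)$-vortex of size $\eps$ at $\ba_{\eps,i}$. Let $X_t$ be the
Euler flow with initial vorticity $\omega_0=\sum_i\sgn(\kappa_i)\zeta_{i,0}$,
and set
\[
  \zeta_{i,t}:=\zeta_{i,0}\circ X_t^{-1},\qquad
  d(t):=\sum_i\D(\zeta_{i,t}),\qquad
  \eta:=d(0)+w(\ba_\eps)+\eps.
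\]
If $\eta\leq\eta_0$, then for all $t\in\bR$ and all
$\bb\in\prod_i\Cset(\zeta_{i,t})$,
\begin{equation}\label{eq:main}
  \bb\in V\qquad\text{and}\qquad d(t)+w(\bb)\leq C\eta.
\end{equation}
\end{theorem}

All three terms of $\eta$ are nonnegative (see Lemma~\ref{lem:compare}). In
particular $\eps\leq\eta_0$, so no separate smallness condition on $\eps$ is
needed.

\subsection{Proof strategy}

We regard the vortices as one probability measure $\mu_t$ on $D^N$. The
conserved quantity is then $d(t)+\iint K\dd\mu_t\dd\mu_t$, where the kernel
$K$ equals $w$ on the diagonal.

\begin{enumerate}[label=\textup{Step~\arabic*.},leftmargin=*]
\item \emph{The deficit controls the spread.}
The mean distance between two points sampled from $\mu_t$ is at most an
arbitrarily small multiple of $d(t)$ plus $O(\eps)$.

\item \emph{A pointwise inequality.}
For a truncation $\Phi$ of $w$, we have
$K(\bp,\bq)\geq\Phi(\bp)-A|\bp-\bq|-A\Phi(\bp)\Phi(\bq)$ on all of
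$D^N\times D^N$.

\item \emph{Global propagation.}
Integration gives $\frac12d+m-Am^2\leq C\eta$ at every time, where
$m(t)=\int\Phi\dd\mu_t$. Being continuous and initially small, $m$ stays small.
\end{enumerate}

\section{Scale-uniform estimates for the deficit}\label{sec:deficit}

In this section, $f\in L^\infty(\bR^2)$ is compactly supported and satisfies
\begin{equation}\label{eq:class}
  0\leq f\leq M\eps^{-2},\qquad\int f\dd\bx=\kappa>0,\qquad
  |\{f>0\}|\leq\pi R^2\eps^2.
\end{equation}
These conditions are preserved by area-preserving maps, and they imply that
$f^*$ vanishes outside $B_{R\eps}(\mathbf0)$. Neither $\A$ nor $\D$ changes
under translations or under the scaling $f\mapsto\eps^2f(\eps\,\cdot)$.

\begin{lemma}[Comparison of kernels]\label{lem:compare}
Let $k\in C([0,\infty))$ be such that $k(r)-\ln r$ is nonincreasing. Then
\[
  \iint k(|\bx-\by|)\bigl[f(\bx)f(\by)-f^*(\bx)f^*(\by)\bigr]\dd\bx\dd\by
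  \leq4\pi\D(f).
\]
In particular, $\D(f)\geq0$.
\end{lemma}

\begin{proof}
Put $g(r)=k(r)-\ln r$, and let $r_1$ exceed the diameters of $\supp f$ and
$\supp f^*$. Apply \eqref{eq:riesz} with $j=(g-g(r_1))_+$. The constant
$g(r_1)$ cancels because $f$ and $f^*$ have the same mass, and what remains is
the stated inequality. For the last claim, take $k=0$.
\end{proof}

\begin{lemma}[Control of the spread by the deficit]\label{lem:spread}
If $f$ vanishes outside $D$, then for all $L>1$ and $n\in\{1,2\}$,
\[
  \iint|\bx-\by|^nf(\bx)f(\by)\dd\bx\dd\by
  \leq\kappa^2(2LR\eps)^n+\frac{4\pi(\diam D)^n}{\ln L}\D(f).
\]
\end{lemma}

\begin{proof}
Take $k(r)=\ln_+\bigl(r/(2R\eps)\bigr)$ in Lemma~\ref{lem:compare}. The term
with $f^*$ vanishes, so
$\iint k(|\bx-\by|)f(\bx)f(\by)\dd\bx\dd\by\leq4\pi\D(f)$. It remains to note
that
\[
  r^n\leq(2LR\eps)^n+\frac{(\diam D)^n}{\ln L}k(r)
  \qquad(0\leq r\leq\diam D),
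\]
since $k(r)\geq\ln L$ when $r\geq2LR\eps$.
\end{proof}

A second choice of $k$ gives the inequality of Yan and Yao.

\begin{proposition}[Control of the asymmetry by the deficit]\label{prop:YY}
We have
\[
  \A(f)^2\leq\frac{128\pi^2MR^2}{\kappa}\,\D(f).
\]
\end{proposition}

\begin{proof}
We may assume that $\eps=1$. Put $\ell=\sqrt2R$, and let $T$ be the
nearest-point projection of $\bR^2$ onto $\overline{B_\ell(\mathbf0)}$.

\medskip\noindent\textbf{Step 1: a truncated variance.}
We have $T=\nabla\psi$ for the $C^1$ function
$\psi(\bx)=\int_0^{|\bx|}\min\{r,\ell\}\dd r$. The function
$\mathbf c\mapsto\int\psi(\bx-\mathbf c)f(\bx)\dd\bx$ tends to infinity with
$|\mathbf c|$, so it has a minimum point. After translating $f$, this point is
the origin, and hence $\int Tf\dd\bx=\mathbf0$. By symmetry, also
$\int Tf^*\dd\bx=\mathbf0$. Expanding the square gives
\[
  2\kappa\int|T|^2g\dd\bx=\iint|T(\bx)-T(\by)|^2g(\bx)g(\by)\dd\bx\dd\by
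  \qquad(g=f,\ f^*).
\]
Now $|T(\bx)-T(\by)|\leq\min\{|\bx-\by|,2\ell\}$, with equality when
$\bx,\by\in B_R(\mathbf0)$. The kernel $k(r)=\min\{r,2\ell\}^2/(8\ell^2)$
satisfies $k'(r)\leq1/r$ for $r\neq2\ell$. Therefore Lemma~\ref{lem:compare}
yields
\begin{equation}\label{eq:upper}
  2\kappa\int|T|^2(f-f^*)\dd\bx\leq8\ell^2\cdot4\pi\D(f)=64\pi R^2\D(f).
\end{equation}

\medskip\noindent\textbf{Step 2: level sets.}
For $0<s<M$, let $E=\{f>s\}$. The set $E^*=\{f^*>s\}$ is a centered disk of
radius $r\leq R$, and
$\alpha(s):=|E\setminus E^*|=|E^*\setminus E|\leq\pi r^2$. The weight $|T|^2$
is radially nondecreasing. Hence its integral over $E\setminus E^*$ is at
least that over the annulus of area $\alpha$ just outside $E^*$, and its
integral over $E^*\setminus E$ is at most that over the annulus of area
$\alpha$ just inside $E^*$. Both annuli lie in $\overline{B_\ell(\mathbf0)}$,
where $|T|^2=|\bx|^2$. Thus
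\[
  \int_E|T|^2\dd\bx-\int_{E^*}|T|^2\dd\bx
  \geq\Bigl(\alpha r^2+\frac{\alpha^2}{2\pi}\Bigr)
  -\Bigl(\alpha r^2-\frac{\alpha^2}{2\pi}\Bigr)=\frac{\alpha^2}\pi.
\]
Integrate in $s$. Since $\|f-f^*\|_1=2\int_0^M\alpha\dd s$, the
Cauchy--Schwarz inequality gives
\[
  \int|T|^2(f-f^*)\dd\bx\geq\frac1\pi\int_0^M\alpha^2\dd s
  \geq\frac{\|f-f^*\|_1^2}{4\pi M}\geq\frac{\A(f)^2}{4\pi M}.
\]
Together with \eqref{eq:upper}, this proves the proposition.
\end{proof}

The converse estimate \cite[Lemma~3.4]{CW} is used only at $t=0$.

\begin{lemma}[Control of the deficit for localized data]\label{lem:reverse}
If $\supp f\subset B_{R\eps}(\ba)$ for some $\ba$, then
$\D(f)\leq C(M,R)\A(f)$.
\end{lemma}

\begin{proof}
Again let $\eps=1$. If $|\bb-\ba|\geq2R$, then $\|f(\cdot+\bb)-f^*\|_1$ has
its largest value $2\kappa$. So some $\bb\in\Cset(f)$ satisfies
$|\bb-\ba|\leq2R$. Both $g=f(\cdot+\bb)$ and $f^*$ vanish outside
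$B_{3R}(\mathbf0)$, and
\[
  4\pi\D(f)=\iint\ln\frac1{|\bx-\by|}(f^*-g)(\bx)(f^*+g)(\by)\dd\bx\dd\by
  \leq2M\A(f)\int_{B_{6R}(\mathbf0)}\bigl|\ln|\mathbf z|\bigr|\dd\mathbf z.
  \qedhere
\]
\end{proof}

\section{Pointwise estimate for the position energy}\label{sec:pointwise}

For $\bp,\bq\in D^N$, define
\[
  K(\bp,\bq):=\frac12\sum_i\kappa_i^2h(\bp_i,\bq_i)
  -\frac12\sum_{i\neq j}\kappa_i\kappa_jG(\bp_i,\bq_j)-W(\ba_*),
\]
with $G=+\infty$ on the diagonal. This kernel is symmetric, and
$K(\bp,\bp)=w(\bp)$ on $\Lambda_N(D)$. By \eqref{eq:signs} and the signs of
the circulations, there is $K_0>0$ such that
\begin{equation}\label{eq:Kglobal}
  K\geq-K_0\qquad\text{on }D^N\times D^N.
\end{equation}
Moreover, $K$ is smooth near the compact set
$\{(\ba,\ba):\ba\in\overline V\}$. Hence there are $r_0,A_0>0$ such that
\begin{equation}\label{eq:Klocal}
  |K(\bp,\bq)-w(\ba)|\leq A_0\bigl(|\bp-\ba|+|\bq-\ba|\bigr)
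  \qquad\bigl(\ba\in\overline V,\ |\bp-\ba|,|\bq-\ba|\leq r_0\bigr).
\end{equation}

Let $\gamma:=\min_{\partial V}w$, which is positive by \eqref{eq:well}, and set
\[
  \Phi:=\min\{w,\gamma\}\ \text{ on }V,\qquad
  \Phi:=\gamma\ \text{ on }\bR^{2N}\setminus V.
\]
The two formulas agree on $\partial V$, so $\Phi$ is Lipschitz on $\bR^{2N}$,
and $0\leq\Phi\leq\gamma$.

\begin{proposition}[Pointwise lower bound]\label{prop:pointwise}
There is $A>0$ such that
\begin{equation}\label{eq:pointwise}
  K(\bp,\bq)\geq\Phi(\bp)-A|\bp-\bq|-A\Phi(\bp)\Phi(\bq)
  \qquad(\bp,\bq\in D^N).
\end{equation}
\end{proposition}

\begin{proof}
Put $A_1=\max\{A_0,(K_0+\gamma)/r_0\}$. If $\bp\in V$, then
\[
  K(\bp,\bq)\geq\Phi(\bp)-A_1|\bp-\bq|.
\]
This follows from \eqref{eq:Klocal} with $\ba=\bp$ when $|\bp-\bq|\leq r_0$,
and from \eqref{eq:Kglobal} otherwise. If $\bq\in V$, then by symmetry
\[
  K(\bp,\bq)\geq\Phi(\bq)-A_1|\bp-\bq|
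  \geq\Phi(\bp)-(A_1+\operatorname{Lip}\Phi)|\bp-\bq|.
\]
If neither point is in $V$, then $\Phi(\bp)=\Phi(\bq)=\gamma$, and
\eqref{eq:pointwise} follows from \eqref{eq:Kglobal} as soon as
$A\geq(K_0+\gamma)/\gamma^2$.
\end{proof}

\begin{remark}
The last term in \eqref{eq:pointwise} allows for deeper wells of $W$ outside
$V$. Mass that has left $V$ can profit from them only through its interaction
with itself, and this interaction is quadratic in the escaped mass.
\end{remark}

\section{Global persistence: one vortex and an opposite-sign pair}
\label{sec:global}

\subsection{Conserved Lyapunov quantity and a quadratic inequality}

We work in the setting of Theorem~\ref{thm:main}. Each $\zeta_{i,t}$ satisfies
\eqref{eq:class} with $\kappa=|\kappa_i|$, and $\zeta_{i,t}^*=\zeta_{i,0}^*$.
Define a probability measure on $D^N$ and the corresponding average of $\Phi$
by
\[
  \mathrm d\mu_t(\bp):=\prod_{i=1}^N\frac{\zeta_{i,t}(\bp_i)}{|\kappa_i|}\dd\bp_i,
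  \qquad
  m(t):=\int\Phi\dd\mu_t.
\]
Inserting $\omega_t=\sum_i\sgn(\kappa_i)\zeta_{i,t}$ into the energy gives
\[
  \Ecal(\omega_t)=\sum_i\Pcal(\zeta_{i,t})-\iint K\dd\mu_t\dd\mu_t-W(\ba_*).
\]
All integrals converge absolutely, since $G$ and $h$ are integrable on
$D\times D$ by \eqref{eq:signs}. Consequently,
\begin{equation}\label{eq:L}
  \Lcal:=d(t)+\iint K\dd\mu_t\dd\mu_t
  =\sum_i\Pcal(\zeta_{i,0}^*)-\Ecal(\omega_t)-W(\ba_*)
\end{equation}
does not depend on $t$.

\begin{proposition}[Quadratic inequality]\label{prop:quadratic}
There is $C_1>0$ such that, if $2R\eps\leq r_0$, then $m(0)\leq C_1\eta$ and
\begin{equation}\label{eq:quadratic}
  \tfrac12d(t)+m(t)-Am(t)^2\leq C_1\eta\qquad(t\in\bR).
\end{equation}
\end{proposition}

\begin{proof}
The measure $\mu_0$ is supported in $\{|\bp-\ba_\eps|\leq2R\eps\}$. By
\eqref{eq:Klocal} and the Lipschitz continuity of $\Phi$,
\[
  \Lcal\leq d(0)+w(\ba_\eps)+C\eps\leq C\eta,
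  \qquad
  m(0)\leq w(\ba_\eps)+C\eps\leq C\eta.
\]
At any time $t$, integrating \eqref{eq:pointwise} against $\mu_t\otimes\mu_t$
gives
\[
  \Lcal\geq d(t)+m(t)-Am(t)^2-A\iint|\bp-\bq|\dd\mu_t\dd\mu_t.
\]
Since $|\bp-\bq|\leq\sum_i|\bp_i-\bq_i|$, Lemma~\ref{lem:spread} with $n=1$
shows that
\[
  \iint|\bp-\bq|\dd\mu_t\dd\mu_t
  \leq2NLR\eps+\frac{4\pi\diam D}{\min_i\kappa_i^2}\,\frac{d(t)}{\ln L}.
\]
Fix $L$ so large that the coefficient of $d(t)$ is at most $1/(2A)$. Then
\eqref{eq:quadratic} follows.
\end{proof}

\subsection{Global propagation and the quantitative estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta_0$ with $2R\eta_0\leq r_0$ and $C_1\eta_0<1/(4A)$. Since
$\eps\leq\eta_0$, Proposition~\ref{prop:quadratic} applies.

\medskip\noindent\textbf{Step 1: the bound for all time.}
The function
\[
  m(t)=\int\Phi\bigl(X_t(\bp_1),\dots,X_t(\bp_N)\bigr)\dd\mu_0(\bp)
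\]
is continuous by dominated convergence, and $m(0)<1/(2A)$. It never equals
$1/(2A)$, because \eqref{eq:quadratic} would then give $1/(4A)\leq C_1\eta$.
Hence $m(t)<1/(2A)$ for all $t\in\bR$, and \eqref{eq:quadratic} yields
\begin{equation}\label{eq:alltime}
  d(t)+m(t)\leq2C_1\eta\qquad(t\in\bR).
\end{equation}

\medskip\noindent\textbf{Step 2: the optimal centers.}
By \eqref{eq:alltime} and Proposition~\ref{prop:YY}, after decreasing $\eta_0$
we have $\A(\zeta_{i,t})\leq|\kappa_i|/2$ for all $i$ and $t$. Let
$\bb\in\prod_i\Cset(\zeta_{i,t})$. Since $\zeta_{i,t}^*$ vanishes outside
$B_{R\eps}(\mathbf0)$, the mass of $\zeta_{i,t}$ outside $B_{R\eps}(\bb_i)$ is
at most $\A(\zeta_{i,t})$. Thus $Q=\prod_iB_{R\eps}(\bb_i)$ satisfies
$\mu_t(Q)\geq1/4$. On $Q$ we have $\Phi(\bb)\leq\Phi+C\eps$. Averaging over
$Q$ and using $\Phi\geq0$, we obtain
\[
  \Phi(\bb)\leq4m(t)+C\eps\leq C_2\eta.
\]
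Finally, decrease $\eta_0$ so that $C_2\eta_0<\gamma$. Then $\Phi(\bb)<\gamma$,
which means that $\bb\in V$ and $w(\bb)=\Phi(\bb)$. Together with
\eqref{eq:alltime}, this proves \eqref{eq:main}.
\end{proof}

\subsection{Proof of the qualitative theorems}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
Take $N=1$ and $N=2$, respectively, and choose $\rho$ as in \eqref{eq:well}.
Lemma~\ref{lem:reverse} and the hypotheses give $\eta\to0$ as $\eps\to0$, so
Theorem~\ref{thm:main} applies for small $\eps$. By Proposition~\ref{prop:YY},
$\sup_t\A(\zeta_{i,t})^2\leq C\eta\to0$. Moreover, at all times every
$\bb\in\prod_i\Cset(\zeta_{i,t})$ lies in the set
$\{\bp\in\overline V:w(\bp)\leq C\eta\}$. These sets shrink to $\{\ba_*\}$ as
$\eta\to0$, by \eqref{eq:well} and the compactness of $\overline V$.
\end{proof}

\section{Further discussion: a quadratic error term}\label{sec:further}

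So far we have expanded $K$ only to first order. Expanding to second order
improves the estimate of \cite{CW}, without any nondegeneracy assumption.

\begin{theorem}[Quadratic error]\label{thm:sharp}
Theorem~\ref{thm:main} remains true with $\eta:=d(0)+w(\ba_\eps)+\eps^2$.
\end{theorem}

\begin{proof}
The function $w$ is smooth and nonnegative in a neighborhood of $\overline V$.
For a small fixed $s>0$ and all $\ba\in\overline V$, Taylor's formula gives
\[
  0\leq w\bigl(\ba-s\nabla w(\ba)\bigr)\leq w(\ba)-\tfrac s2|\nabla w(\ba)|^2.
\]
This is Glaeser's inequality $|\nabla w|^2\leq Cw$ \cite{Glaeser}, and it has
two consequences. First, $\sqrt\Phi$ is Lipschitz, so
\begin{equation}\label{eq:Phi2}
  \Phi(\bp)\leq2\Phi(\bq)+C|\bp-\bq|^2\qquad(\bp,\bq\in\bR^{2N}).
\end{equation}
Second, by symmetry, both partial gradients of $K$ at $(\ba,\ba)$ equal
$\frac12\nabla w(\ba)$. After decreasing $r_0$, Taylor's formula and Young's
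inequality therefore give, for $\ba,\bp,\bq$ as in \eqref{eq:Klocal},
\begin{equation}\label{eq:K2}
  |K(\bp,\bq)-w(\ba)|\leq\tfrac12w(\ba)+C\bigl(|\bp-\ba|^2+|\bq-\ba|^2\bigr).
\end{equation}

We now use \eqref{eq:Phi2} and \eqref{eq:K2} in place of the Lipschitz bound
for $\Phi$ and \eqref{eq:Klocal}. The three cases in the proof of
Proposition~\ref{prop:pointwise} yield, with a new constant $A$,
\[
  K(\bp,\bq)\geq\tfrac14\Phi(\bp)-A|\bp-\bq|^2-A\Phi(\bp)\Phi(\bq).
\]
Take $\eta_0$ small, so that $2R\eps\leq2R\sqrt{\eta_0}\leq r_0$. At $t=0$,
\eqref{eq:K2} and \eqref{eq:Phi2} give $\Lcal\leq C\eta$ and
$m(0)\leq C\eta$. Integrating as before, now with $n=2$ in
Lemma~\ref{lem:spread}, we obtain
\[
  \tfrac12d(t)+\tfrac14m(t)-Am(t)^2\leq C\eta\qquad(t\in\bR).
\]
For small $\eta_0$, the continuous function $m$ cannot reach $1/(8A)$, and
hence $d(t)+m(t)\leq C\eta$. Averaging \eqref{eq:Phi2} over the set $Q$ from
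the proof of Theorem~\ref{thm:main} gives
$\Phi(\bb)\leq8m(t)+C\eps^2\leq C\eta$. As there, this implies
\eqref{eq:main} once $C\eta_0<\gamma$.
\end{proof}

The next statement is proved in \cite[Corollaries~2.3 and~2.5]{CW} with
$\eps^{1/2}$ in place of $\eps$.

\begin{corollary}[Centered radial data]
Suppose that $\ba_\eps=\ba_*$ and
$\zeta_{i,0}=\zeta_{i,0}^*(\cdot-\ba_{*,i})$ for each $i$, and that $\eps$ is
small. Then $\A(\zeta_{i,t})\leq C\eps$ for all $i$ and $t$. If $D^2W(\ba_*)$
is positive definite, then also $|\bb-\ba_*|\leq C\eps$ for all $t$ and all
$\bb\in\prod_i\Cset(\zeta_{i,t})$.
\end{corollary}

\begin{proof}
Here $\eta=\eps^2$ in Theorem~\ref{thm:sharp}, so the first claim follows from
Proposition~\ref{prop:YY}. For the second, nondegeneracy and \eqref{eq:well}
give $|\bb-\ba_*|^2\leq Cw(\bb)$ on $\overline V$.
\end{proof}

\end{document}
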